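\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\QQ{{\mathbb Q}}
\def\NN{{\mathbb N}}
\def\BC{{\mathbb C}}
\def\Ht{{\tilde H}}
\def\area{{\rm area}}
\def\dinv{{\rm dinv}}
\def\PP{{\mathcal P}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Zabrocki's positivity conjecture]{A disproof of Zabrocki's positivity conjecture for $\Delta_{s_\mu}\nabla C_\alpha$ and a proof of its hook case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zabrocki \cite{Zab16} conjectured that $\Delta_{s_\mu}\nabla C_\alpha$ is Schur positive for every
partition $\mu$ and every composition $\alpha$. We show that this fails for \emph{every} $\mu$ with at
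least two cells, and that even monomial positivity fails. In particular, $\Delta_{h_d}\nabla C_\alpha$
has no positive combinatorial formula when $d\ge2$. The coefficient of $q^{11}t^{19}s_{11,3}$ in
$\Delta_{e_2}\nabla C_{(6,6,2)}$ is $-1$. We also prove the conjecture, for all $\mu$ and $\alpha$,
for the coefficients of Schur functions indexed by hooks.
\end{abstract}

\maketitle

\section{Introduction}

The operators $\nabla$ and $\Delta_f$ of \cite{BG99,BGHT99} act diagonally on the modified Macdonald
basis and are the source of many positivity statements. Haiman \cite{Hai02} proved that $\nabla e_n$ is
the Frobenius series of the diagonal harmonics. His vanishing theorem on the Hilbert scheme shows more
generally that $\Delta_{s_\mu}\nabla e_n$ is Schur positive for every partition $\mu$.

Much of the combinatorial progress has come from the decomposition $e_n=\sum_{\alpha\models n}C_\alpha$
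of Haglund, Morse and Zabrocki \cite{HMZ12}. Carlsson and Mellit \cite{CM18} proved the Shuffle
Conjecture by showing that $\nabla C_\alpha$ enumerates the labelled Dyck paths whose returns to the
diagonal are given by $\alpha$. It follows that each $\nabla C_\alpha$ is Schur positive.

Zabrocki \cite{Zab16} used this decomposition to prove the compositional $4$-variable Catalan formula
of Haglund, Remmel and Wilson \cite{HRW18}. His theorem is a positive formula for the coefficient of a
hook Schur function in $\Delta_{h_d}\nabla C_\alpha$. He suggested that it might extend to all the
monomial coefficients $\langle\Delta_{h_d}\nabla C_\alpha,h_\lambda\rangle$, and he closed with the
conjecture that Haiman's positivity holds for each composition separately.

\begin{conj}[\cite{Zab16}, Section 5]\label{conj:Z}
For all partitions $\mu,\lambda$ and all compositions $\alpha$,
$$\langle\Delta_{s_\mu}\nabla C_\alpha,s_\lambda\rangle\in\NN[q,t]~.$$
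\end{conj}

Many neighbouring conjectures have since been proved. D'Adderio and Mellit \cite{DM22} proved the
compositional Delta Conjecture of \cite{DIV21}. Blasiak, Haiman, Morse, Pun and Seelinger
\cite{BHMPS23} proved the Extended Delta Conjecture, which includes a formula for
$\Delta_{h_d}\nabla e_n$. Recent preprints settle the valley version \cite{BGLQZ26} and the
conjectures of \cite{BGHT99} on the images under $\nabla$ of monomial and Hall--Littlewood functions
\cite{QZ26,GKQZ26}. However, a compositional formula in the presence of $\Delta_{h_d}$ was proposed in
\cite{DIV21} only at $q=1$, and to our knowledge Conjecture \ref{conj:Z} has remained open.

We show that it is false. The first counterexamples can be checked by hand.

\begin{theorem}\label{thm:small}
Let $K\ge6$ and let $g$ be either $s_{2K-1,3}$ or $h_{2K-1}h_3$. Then
$$\langle\Delta_{e_2}\nabla C_{(K,K,2)},g\rangle
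=q^{K+4}t^{4K-3}+q^{K+5}\bigl(2t^{4K-4}-t^{4K-5}\bigr)+O(q^{K+6})~.$$
\end{theorem}

Our main result is that the same thing happens for every Schur positive index of degree at least two.

\begin{theorem}\label{thm:main}
Let $f$ be a non-negative integer combination of Schur functions, of degree at least $2$. There are a
partition $\alpha\vdash n$ and an integer $m\le n/2$ such that neither
$$\langle\Delta_f\nabla C_\alpha,s_{n-m,m}\rangle\qquad\hbox{nor}\qquad
\langle\Delta_f\nabla C_\alpha,h_{n-m}h_m\rangle$$
lies in $\NN[q,t]$.
\end{theorem}

Thus Conjecture \ref{conj:Z} fails for every $\mu$ with $|\mu|\ge2$. The case $f=h_d$ shows that for
$d\ge 2$ the monomial formula suggested in \cite{Zab16} does not exist, so the Extended Delta Theorem
has no positive refinement along $e_n=\sum C_\alpha$. The case $\mu=\emptyset$ of the conjecture is
true by \cite{CM18}. We do not decide the one remaining case, $\mu=(1)$.

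Zabrocki's theorem does extend if we keep $\lambda$ a hook and let $\mu$ vary.

\begin{theorem}\label{thm:hook}
Conjecture \ref{conj:Z} holds for all $\mu$ and $\alpha$ when $\lambda$ is a hook.
\end{theorem}

Section \ref{sec:comb} deduces Theorem \ref{thm:hook}, with a formula in terms of labelled Dyck paths,
from \cite{DM22} and an identity of D'Adderio and Romero \cite{DR23}. In Section \ref{sec:exp} we write
a two-row coefficient of $\Delta_f\nabla C_\alpha$ as a finite sum of monomials
$y_1^{\alpha_1}\cdots y_\ell^{\alpha_\ell}$ times rational functions which do not depend on the parts
of $\alpha$. This gives Theorem \ref{thm:small}. In Section \ref{sec:neg} we choose $\alpha$ so that a
single term of the sum dominates and has the wrong sign.

\section{Symmetric functions}\label{sec:sf}

\subsection{Symmetric function notation}
We follow \cite{Mac95,Zab16} and work in the ring $\Lambda$ of symmetric functions over $\QQ(q,t)$. We
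use plethystic notation, with $f[-\epsilon X]=(\omega f)[X]$ and $\Omega=\sum_{n\ge0}h_n$. The
operator $g^\perp$ is adjoint to multiplication by $g$ for the Hall scalar product, and $h_r=0$ for
$r<0$. We write $\chi(S)=1$ if the statement $S$ is true and $\chi(S)=0$ otherwise.

Set $M=(1-q)(1-t)$ and $f^*=f[X/M]$. The $*$-scalar product is defined by
$\langle f,g\rangle=\langle f,(\omega g)^*\rangle_*$. For this product, $g^\perp$ is adjoint to
multiplication by $(\omega g)^*$.

\subsection{Macdonald symmetric functions}
Let $a,l,a',l'$ denote the arm, leg, co-arm and co-leg of a cell $c$ of a partition $\nu$, and put
$$B_\nu=\sum_{c\in\nu}q^{a'}t^{l'},\quad T_\nu=\prod_{c\in\nu}q^{a'}t^{l'},\quad
w_\nu=\prod_{c\in\nu}(q^a-t^{l+1})(t^l-q^{a+1}),\quad D_\nu=MB_\nu-1~.$$
Summing along rows gives
\begin{equation}\label{eq:rows}
D_\nu=-(1-t)\sum_{i\ge1}q^{\nu_i}t^{i-1}~.
\end{equation}
The modified Macdonald functions satisfy
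$\langle\Ht_\nu,\Ht_\rho\rangle_*=\chi(\nu=\rho)w_\nu$ and, for $\rho\vdash n$,
$\langle\Ht_\rho,h_{n-k}e_k\rangle=e_k[B_\rho]$. Conjugating $\nu$ exchanges $q$ and $t$ in $\Ht_\nu$.
We define $\nabla\Ht_\nu=T_\nu\Ht_\nu$ and $\Delta_f\Ht_\nu=f[B_\nu]\Ht_\nu$.
Macdonald--Koornwinder reciprocity \cite{GHT99} gives
\begin{equation}\label{eq:recip}
T_\rho\,\Ht_\nu[D_\rho]=(-1)^{|\rho|+|\nu|}\,T_\nu\,\Ht_\rho[D_\nu]~.
\end{equation}

\subsection{Pieri coefficients and the five-term relation}
Write $g^\perp\Ht_\nu=\sum_{\eta\subseteq\nu}c^{g\perp}_{\nu\eta}\Ht_\eta$, and let $\sigma$ be the
ring automorphism $\sigma(g)=(\omega g)[(X-\epsilon)/M]$ of $\Lambda$. The summation formula of
\cite{GHT99,GarHag02} is
\begin{equation}\label{eq:sum}
\sum_{\eta}c^{g\perp}_{\nu\eta}=\bigl(\nabla^{-1}\sigma(g)\bigr)[D_\nu]~.
\end{equation}
If $g$ is homogeneous of degree $m$, the left hand side is $\langle\Ht_\nu,g\,h_{|\nu|-m}\rangle$.
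Note that
\begin{equation}\label{eq:sigmah}
\sigma(h_m)=\sum_i h_{m-i}[1/M]\,e_i^*~.
\end{equation}

Let $\tau(u)=\sum_k u^kh_k^\perp$ and $\Delta(v)=\sum_k(-v)^k\Delta_{e_k}$. With our sign convention
for $\nabla$, the five-term relation of Garsia and Mellit \cite{GM19} reads
\begin{equation}\label{eq:five}
\Delta(v)^{-1}\tau(u)\Delta(v)\tau(u)^{-1}=\sum_{k\ge0}(-uv)^k\,\nabla^{-1}h_k^\perp\nabla~.
\end{equation}

\subsection{Creation operators and Theta operators}
For a composition $\alpha$ with $\ell$ parts, \cite{HMZ12} defines
$C_\alpha=\BC_{\alpha_1}\cdots\BC_{\alpha_\ell}(1)$, where
\begin{equation}\label{eq:Cop}
\BC_aP[X]=(-1/q)^{a-1}\,P\!\left[X+\frac{1-q}{qz}\right]\Omega[zX]\Big|_{z^a}~.
\end{equation}

Let $\Pi$ multiply $\Ht_\nu$ by the product of $1-q^{a'}t^{l'}$ over the cells with $(a',l')\ne(0,0)$.
On functions of positive degree, \cite{DIV21} defines $\Theta_{e_r}=\Pi\,e_r^*\,\Pi^{-1}$. By
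\cite[Theorem 3.2]{DR23},
\begin{equation}\label{eq:DR}
h_n^\perp\Theta_{e_r}\Ht_\rho=e_r[XB_\rho]\qquad(\rho\vdash n)~.
\end{equation}

\section{The combinatorial formula for hooks}\label{sec:comb}

We encode a Dyck path by its area sequence, so $a_1=0$ and $0\le a_{i+1}\le a_i+1$. Row $i$ is a
{\it rise} if $a_i=a_{i-1}+1$, and it is a {\it peak} if it is not followed by a rise. The rows with
$a_i=0$ begin the {\it segments} of the path. A labelling assigns to each row a letter $c_i$ of an
ordered alphabet, with $c_{i-1}<c_i$ at every rise. The statistic $\dinv$ counts the pairs $i<j$ with
either $a_i=a_j$ and $c_i<c_j$, or $a_i=a_j+1$ and $c_i>c_j$.

For $\alpha\models n$, the theorem of D'Adderio and Mellit \cite{DM22} states that
\begin{equation}\label{eq:DM}
\Theta_{e_r}\nabla C_\alpha=\sum_Pq^{\dinv(P)}t^{\area(P)}\prod_ix_{c_i}~.
\end{equation}
Here $P$ runs over the labelled Dyck paths with $n+r$ rows, $r$ decorated rises, and $\alpha_s$
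undecorated rows in segment $s$. The area is the sum of $a_i$ over the undecorated rows.

Now use the alphabet $0<1<2<\cdots<\infty$. Let $\PP_{\alpha,k,d}$ be the set of labelled Dyck paths
with $n+k+d$ rows in which every non-rise has label $0$, segment $s$ contains $\alpha_s$ non-rises, and
exactly $k$ labels are $\infty$. For such a path let
$$\area(P)=\sum_{c_i=0}a_i\qquad\hbox{and}\qquad x^P=\prod_{0<c_i<\infty}x_{c_i}~.$$
Among the rows with a finite label, consider those for which $a_i$ is largest, and call the last of
them the {\it summit}. Let $\PP^\circ_{\alpha,k,d}$ be the set of paths in $\PP_{\alpha,k,d}$ whose
summit is a peak. This plays the role of the condition on the highest peak of a Schr\"oder path in
\cite{Hag04,Zab16}. Theorem \ref{thm:hook} is contained in the next statement.

\begin{theorem}\label{thm:hookformula}
For $\alpha\models n$, $0\le k<n$ and $d\ge0$,
\begin{equation}\label{eq:hook}
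\sum_{\mu\vdash d}\langle\Delta_{s_\mu}\nabla C_\alpha,s_{n-k,1^k}\rangle\,s_{\mu'}[X]
=\sum_{P\in\PP^\circ_{\alpha,k,d}}q^{\dinv(P)}t^{\area(P)}x^P,
\end{equation}
and this symmetric function is Schur positive.
\end{theorem}

\begin{proof}
By \eqref{eq:DR}, $h_k^\perp h_n^\perp\Theta_{e_{k+d}}\Ht_\rho=e_k[B_\rho]\,e_d[XB_\rho]$ for
$\rho\vdash n$. The dual Cauchy identity and linearity give
$$h_k^\perp h_n^\perp\Theta_{e_{k+d}}\nabla C_\alpha
=\sum_{\mu\vdash d}\langle\Delta_{s_\mu}\nabla C_\alpha,h_{n-k}e_k\rangle\,s_{\mu'}[X]~.$$
The left hand side is the coefficient of $x_0^nx_\infty^k$ in \eqref{eq:DM} with $r=k+d$. A rise
cannot have label $0$, and a path in \eqref{eq:DM} has at most $n$ non-rises. So if $n$ labels are $0$,
then every non-rise has label $0$ and every rise is decorated. The left hand side is therefore the
generating function of $\PP_{\alpha,k,d}$.

Since $h_{n-k}e_k=s_{n-k,1^k}+s_{n-k+1,1^{k-1}}$ for $0<k<n$, equation \eqref{eq:hook} follows by
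induction on $k$ once we have a weight preserving bijection
$$\PP^\circ_{\alpha,k-1,d}\longrightarrow\PP_{\alpha,k,d}\setminus\PP^\circ_{\alpha,k,d}~.$$
The map inserts a rise labelled $\infty$ directly after the summit. Let $H$ be the value of $a_i$ at the
summit. If the summit of a path is not a peak, then it is followed by a rise labelled $\infty$. The row
after that one, if there is one, has label $0$ and hence has $a_i<H$. So the rise can be deleted, and
the map is a bijection. It preserves $\area$ and $x^P$. It also preserves $\dinv$, because all rows with
$a_i>H$ and all rows after the summit with $a_i=H$ have label $\infty$.

Finally, fix the Dyck path and the positions of the labels $\infty$. This determines the summit and
the diagonal inversions which involve a label $0$ or $\infty$. The sum over the remaining labels is a
monomial in $q,t$ times the LLT polynomial of a tuple of single columns, which is Schur positive
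(see \cite[Section 5]{HHLRU05} and \cite{GrHai07}).
\end{proof}

\begin{example}
The set $\PP^\circ_{(2),1,1}$ has three paths with $x^P=x_1$. Their area sequences and labels are
$$(0,1,1,2),\ (0,\infty,0,1);\qquad(0,1,2,1),\ (0,1,\infty,0);\qquad(0,1,2,2),\ (0,1,\infty,0)~.$$
Hence $\langle\Delta_{s_1}\nabla C_{(2)},s_{1,1}\rangle=t+qt+t^2$.
\end{example}

\section{The expansion of a two-row coefficient}\label{sec:exp}

Number the columns of a partition $\nu$ by $0,1,\ldots,\nu_1-1$, and put $y_j=q^jt^{\nu'_{j+1}}$, so
that the exponent of $t$ is the height of column $j$. Let $J=(j_1,\ldots,j_\ell)$ be a sequence of
distinct columns. We call the pair $(\nu,J)$ {\it admissible} if the following holds.
\begin{itemize}
\item[(A)] For each $s$, every column which is to the right of column $j_s$ and has the same height
occurs among $j_1,\ldots,j_{s-1}$.
\end{itemize}
Define $y_J^\alpha=y_{j_1}^{\alpha_1}\cdots y_{j_\ell}^{\alpha_\ell}$ and
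$$R_{\nu,J}=\prod_{s=1}^\ell\Biggl((1-q)\Bigl(1-\frac{q^{\nu_1-1}}{y_{j_s}}\Bigr)
\prod_{i\notin\{j_1,\ldots,j_s\}}\frac{1-y_i/(qy_{j_s})}{1-y_i/y_{j_s}}\Biggr),\qquad
U_{\nu,J}=(-1)^{|\nu|}\frac{R_{\nu,J}}{w_\nu},$$
where $i$ runs over columns of $\nu$. A factor vanishes only when $i=j_s+1$ and the two columns have
the same height. Hence $R_{\nu,J}\ne0$ if and only if $(\nu,J)$ is admissible.

For homogeneous $g\in\Lambda$ we also set
\begin{equation}\label{eq:Psi}
\Psi_g(\nu)=\sum_{\eta\subseteq\nu}c^{g\perp}_{\nu\eta}\frac{T_\nu}{T_\eta}
=\langle\nabla^{-1}g^\perp\nabla\Ht_\nu,h_{|\nu|-\deg g}\rangle~.
\end{equation}
To treat monomial and Schur coefficients together, let $\delta\in\{0,1\}$ and
$g_{n,m}=h_{n-m}h_m-\delta\,h_{n-m+1}h_{m-1}$. For $\delta=1$ and $n\ge2m$ this is $s_{n-m,m}$.

\begin{theorem}\label{thm:exp}
Let $\alpha\models n$ have $\ell$ parts, all at least $2$. For $f\in\Lambda$ and $0\le m\le n$,
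\begin{equation}\label{eq:exp}
\langle\Delta_f\nabla C_\alpha,g_{n,m}\rangle=\sum_{(\nu,J)}y_J^\alpha\,U_{\nu,J}\,W_\nu,
\end{equation}
where the sum is over the admissible pairs with $J$ of length $\ell$, and
\begin{equation}\label{eq:W}
W_\nu=\sum_\kappa(s_\kappa^\perp f)[1/M]\;h_{m+|\kappa|-|\nu|}[1/M-\delta]\;\Psi_{s_{\kappa'}}(\nu)~.
\end{equation}
\end{theorem}

The sum in \eqref{eq:exp} is finite, because $W_\nu=0$ for $|\nu|>m+\deg f$. The factors $U_{\nu,J}$
and $W_\nu$ do not depend on the parts of $\alpha$. To evaluate $W_\nu$ we use the following result.

\begin{prop}\label{prop:psi}
For each homogeneous $g$ there is a homogeneous $\psi_g\in\Lambda$ of degree $2\deg g$ such that
$\Psi_g(\nu)=\psi_g[D_\nu]$ for all $\nu$. With $E=q^3t^3M(1-q^2)(1-t^2)$,
\begin{align}
E\,\psi_{h_2}&=qt(q+t)\,s_{2,2}+(q^2+qt+t^2-1)\,s_{3,1}+\frac{(q+t)(q^2+t^2-1)}{qt}\,s_4,\label{eq:psih}\\
E\,\psi_{e_2}&=qt(1+qt)\,s_{2,2}+qt(q+t)\,s_{3,1}+(q^2+qt+t^2-1)\,s_4~.\label{eq:psie}
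\end{align}
\end{prop}

Before proving these two statements we derive the explicit counterexample from them.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Apply Theorem \ref{thm:exp} with $f=e_2$, $m=3$ and $\alpha=(K,K,2)$, so that $|\nu|\le5$. We expand in
powers of $q$. No $w_\eta$ vanishes at $q=0$, so the coefficients
$c^{g\perp}_{\nu\eta}=\langle g^\perp\Ht_\nu,\Ht_\eta\rangle_*/w_\eta$ for $g=s_{\kappa'}$ are regular
there. Hence so is $W_\nu/w_\nu$. In $R_{\nu,J}$, the fraction indexed by $s$ and $i$ has a simple
pole at $q=0$ if $i<j_s$, and all other factors are regular. The term of $(\nu,J)$ therefore has order
in $q$ at least
$$(K-1)(j_1+j_2)+j_3+\#\{r<s:j_r<j_s\}~.$$
This is at least $3K-3$ if $j_1+j_2\ge3$, and at least $2K$ if $\{j_1,j_2\}=\{0,2\}$. Both bounds are
at least $K+6$. If $\{j_1,j_2\}=\{0,1\}$, then by (A) columns $0$ and $1$ are taller than column $j_3$.
This forces $\nu=(3,2)$ and $J=(1,0,2)$, so only this pair contributes below order $K+6$.

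For this pair $(y_0,y_1,y_2)=(t^2,qt^2,q^2t)$, so $y_J^\alpha=q^{K+4}t^{4K+2}$. Also
\begin{align*}
R_{\nu,J}&=\frac{M^2(1-q^2)(t^2-q)(t^2-q^2)}{qt^5(t-q^2)},\\
w_\nu&=M^2(1-q^2)(t^2-q)(t^2-q^2)(q-t)(t-q^2)(t-q^3),
\end{align*}
and hence $U_{\nu,J}=q^{-1}t^{-9}\bigl(1+q/t+O(q^2)\bigr)$.

Only $\kappa=(1,1)$ contributes to \eqref{eq:W}, so $W_\nu=\psi_{h_2}[D_\nu]$ for both values of
$\delta$. We have $D_\nu=Y-t^2$ with $Y=(t-1)(q^2t+q^3)$. From
$s_\lambda[Y-t^2]=\sum_i(-t^2)^is_{\lambda/(1^i)}[Y]$ we get
\begin{align*}
s_{2,2}[D_\nu]&=q^4t^6(1-t)+O(q^5),\\
s_{3,1}[D_\nu]&=q^4t^7(t-1)+q^5t^5(t-1)^2+O(q^6),\\
s_4[D_\nu]&=q^6t^7(1-t)+O(q^7)~.
\end{align*}
By \eqref{eq:psih}, $E\,W_\nu=(1-t)(1-t^2)\bigl(q^4t^7+q^5t^5(t-1-t^2)\bigr)+O(q^6)$, that is,
$$W_\nu=qt^4+q^2(t^3-t^2)+O(q^3)~.$$
The product $y_J^\alpha U_{\nu,J}W_\nu$ is the stated expression.
\end{proof}

We now turn to the proofs of Theorem \ref{thm:exp} and Proposition \ref{prop:psi}. The first step is a
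form of the symmetrization formula for Hall--Littlewood functions \cite[III.2]{Mac95}.

\begin{lemma}\label{lem:eval}
If all parts of $\alpha\models n$ are at least $2$, then
$C_\alpha[D_\nu]=(-1)^n\sum_Jy_J^\alpha R_{\nu,J}$, where $J$ runs over the sequences of
$\ell(\alpha)$ distinct columns of $\nu$.
\end{lemma}

\begin{proof}
For a set $S$ of columns let $X_S=-q^{\nu_1}+(q-1)\sum_{i\notin S}y_i$. Summing $B_\nu$ along columns
shows that $X_\emptyset=D_\nu$. By partial fractions,
$$\Omega[zX_S]=(1-q^{\nu_1}z)\prod_{i\notin S}\frac{1-y_iz}{1-qy_iz}
=c+c'z+\sum_{j\notin S}\frac{r_{S,j}}{1-qy_jz},$$
where $c,c'$ do not depend on $z$ and
$$r_{S,j}=(1-1/q)\Bigl(1-\frac{q^{\nu_1-1}}{y_j}\Bigr)
\prod_{i\notin S\cup\{j\}}\frac{1-y_i/(qy_j)}{1-y_i/y_j}~.$$
For $P\in\Lambda$, the expression $P[X_S+(1-q)/(qz)]$ is a polynomial in $1/z$, and its value at
$1/z=qy_j$ is $P[X_{S\cup\{j\}}]$. If $a\ge2$, then $c+c'z$ contributes nothing to the coefficient of
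$z^a$ in \eqref{eq:Cop}. Therefore
$$(\BC_aP)[X_S]=(-1)^a\sum_{j\notin S}y_j^a\,(-q\,r_{S,j})\,P[X_{S\cup\{j\}}]~.$$
Apply this with $a=\alpha_1,\alpha_2,\ldots$ in turn.
\end{proof}

The next proof writes the eigenvalues as a function of $D_\rho$ and then applies reciprocity. This
device comes from \cite{GarHag02,Zab16}.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $\phi=f[(X+1)/M]\cdot\nabla^{-1}\sigma(h_m-\delta h_{m-1})$. By \eqref{eq:sigmah},
$$\phi=\sum_{\kappa,i}(s_\kappa^\perp f)[1/M]\;h_{m-i}[1/M-\delta]\;s_\kappa^*\,\nabla^{-1}e_i^*~.$$
Since $\langle s_\kappa^*\nabla^{-1}e_i^*,\Ht_\nu\rangle_*
=\langle\nabla^{-1}s_{\kappa'}^\perp\Ht_\nu,h_i\rangle$, we have
$T_\nu\langle\phi,\Ht_\nu\rangle_*=W_\nu$. For $\rho\vdash n$, equations \eqref{eq:sum} and
\eqref{eq:recip} now give
$$\langle\Delta_f\nabla\Ht_\rho,g_{n,m}\rangle=T_\rho\,\phi[D_\rho]
=\sum_\nu\frac{W_\nu}{T_\nu w_\nu}\,T_\rho\Ht_\nu[D_\rho]
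=\sum_\nu(-1)^{n+|\nu|}\frac{W_\nu}{w_\nu}\,\Ht_\rho[D_\nu]~.$$
By linearity we may replace $\Ht_\rho$ by $C_\alpha$ in the first and last expressions. Then Lemma
\ref{lem:eval} gives \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:psi}]
For $\psi\in\Lambda$ let $L_\psi$ be the linear functional on $\Lambda$ with
$L_\psi(\Ht_\nu)=\psi[D_\nu]$. Say that an operator $A$ has {\it level} $r$ if, for every homogeneous
$\psi$, we have $L_\psi\circ A=L_{\psi'}$ for some homogeneous $\psi'$ of degree $r+\deg\psi$. Levels
add under composition.

Equation \eqref{eq:sum} says that $L_1\circ g^\perp=L_{\nabla^{-1}\sigma(g)}$. Every $\psi$ is of the
form $\nabla^{-1}\sigma(g')$, and $\sigma$ is multiplicative, so
$$L_\psi\circ g^\perp=L_1\circ(g'g)^\perp=L_{\nabla^{-1}(\sigma(g)\,\nabla\psi)}~.$$
By \eqref{eq:sigmah}, the coefficient of $u^k$ in $\Omega[-u/M]\tau(u)$ replaces $\psi$ by
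$\nabla^{-1}(e_k^*\nabla\psi)$, so it has level $k$. The eigenvalue of $\Omega[v/M]\Delta(v)$ on
$\Ht_\nu$ is $\Omega[-vD_\nu/M]$. The coefficient of $v^k$ in this operator therefore replaces $\psi$
by $(-1)^ke_k^*\psi$, and it too has level $k$. The inverses of these two series have the same
property.

The scalar factors $\Omega[-u/M]$ and $\Omega[v/M]$ cancel in the commutator \eqref{eq:five}. Hence
$\nabla^{-1}h_k^\perp\nabla$ has level $2k$. The $h_k$ generate $\Lambda$, so
$\nabla^{-1}g^\perp\nabla$ has level $2\deg g$. Composing with $L_1$ gives the first assertion.

For \eqref{eq:psih} and \eqref{eq:psie} we test on one-row and one-column partitions. Put $x=q^a$, so
that $D_{(a)}=xt-x-t$, and put $H=xt(1-x)(1-t)$. Then $h_r[D_{(a)}]=(xt)^{r-2}H$ for $r\ge2$. By the
Jacobi--Trudi identity, the values of $s_4$, $s_{3,1}$, $s_{2,2}$, $s_{2,1,1}$ at $D_{(a)}$ are
\begin{equation}\label{eq:values}
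x^2t^2H,\qquad-xt(x+t)H,\qquad xtH,\qquad(x^2+xt+t^2)H~.
\end{equation}
Suppose that $\sum_{\lambda\vdash4}c_\lambda s_\lambda$ vanishes at $D_{(a)}$ and at $D_{(1^a)}$ for
all $a\ge0$. The value at $D_\emptyset=-1$ gives $c_{1,1,1,1}=0$. Comparing powers of $x$ in
\eqref{eq:values} gives $c_{2,1,1}=0$, $c_{2,2}=tc_{3,1}$ and $c_{3,1}=tc_4$. The one-column
partitions give $c_{3,1}=qc_4$ in the same way. So all $c_\lambda$ vanish.

The right hand sides of \eqref{eq:psih} and \eqref{eq:psie} are symmetric in $q$ and $t$, so it remains
only to check their values at $D_{(a)}$. Since $\Ht_{(a)}=(q;q)_a\,h_a[X/(1-q)]$, we have
$g^\perp\Ht_{(a)}=\qbin a2\langle\Ht_{(2)},g\rangle\Ht_{(a-2)}$ for $g$ of degree $2$. Hence
$$E\,\Psi_{h_2}((a))=E\,q^{2a-3}\qbin a2=xtH\cdot t(1-t^2)(1-x/q),\qquad
\Psi_{e_2}((a))=q\,\Psi_{h_2}((a))~.$$
By \eqref{eq:values}, the value of $c_{2,2}s_{2,2}+c_{3,1}s_{3,1}+c_4s_4$ at $D_{(a)}$ is
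$$xtH\bigl((c_{2,2}-tc_{3,1})+x(tc_4-c_{3,1})\bigr)~.$$
The two inner brackets are $t(1-t^2)$ and $-t(1-t^2)/q$ for \eqref{eq:psih}. They are $qt(1-t^2)$ and
$-t(1-t^2)$ for \eqref{eq:psie}. This is what we needed.
\end{proof}

\section{The failure of positivity}\label{sec:neg}

Give $q^at^b$ the {\it weight} $2a+15b$. Order the monomials by weight, breaking ties by $a$. The
{\it lowest term} of a non-zero rational function is the least term of its numerator divided by the
least term of its denominator. The {\it weight} and {\it sign} of the function are those of its lowest
term. These signs make $\QQ(q,t)$ an ordered field. Non-zero elements of $\NN[q,t]$ are positive. So is
$s_\lambda[1/M]$, which is a non-zero power series with non-negative coefficients. A sum with a unique
summand of least weight has the sign of that summand.

Say that a composition $\beta$ {\it isolates} $\nu$ if, among all admissible pairs of length
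$\ell(\beta)$, there is a unique one for which the weight of $y_J^\beta$ is least, and its partition
is $\nu$.

\begin{prop}\label{prop:sign}
Suppose that $\beta$ isolates $\nu$, and fix $f$, $m$ and $\delta$ with $W_\nu\ne0$. For all large $N$,
$\langle\Delta_f\nabla C_{N\beta},g_{N|\beta|,m}\rangle$ is non-zero and has the sign of $W_\nu$.
\end{prop}

\begin{proof}
Let $(\nu,J)$ be the minimizing pair, and take $\alpha=N\beta$ and $n=N|\beta|$ in \eqref{eq:exp}. The
finite set of contributing pairs and the factors $U$ and $W$ do not depend on $N$. The monomial of any
other pair is heavier than $y_J^\alpha$ by at least $N$. So for large $N$ the sum has the sign of
$U_{\nu,J}W_\nu$.

It remains to see that $U_{\nu,J}>0$. Apply the last paragraph with $f=e_{|\nu|}$ and $m=\delta=0$.
Then $W_\nu=\Psi_{h_{|\nu|}}(\nu)=T_\nu>0$, and the sum is
$\langle\Delta_{e_{|\nu|}}\nabla C_\alpha,s_n\rangle$, which lies in $\NN[q,t]$ by Theorem
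\ref{thm:hook}. Hence $U_{\nu,J}>0$.
\end{proof}

We need a partition which can be isolated and for which $W_\nu<0$. The next two lemmas provide these
two properties.

\begin{lemma}\label{lem:neg}
For $\gamma=(23,14,1)$, both $\psi_{h_2}[D_\gamma]$ and $\psi_{e_2}[D_\gamma]$ are negative.
\end{lemma}

\begin{proof}
By \eqref{eq:rows}, $D_\gamma=Z-G$ with
$$G=qt^2+q^{14}t+t^3+q^{23},\qquad Z=qt^3+q^{14}t^2+q^{23}t~.$$
The letters $g_1,g_2,g_3,g_4$ of $G$ have weights $32,43,45,46$, and those of $Z$ have weights
$47,58,61$. We have $s_\lambda[Z-G]=\sum_\kappa(-1)^{|\kappa|}s_{\kappa'}[G]s_{\lambda/\kappa}[Z]$. In
each monomial of this sum, the letters $g_1,\ldots,g_i$ occur at most $\lambda'_1+\cdots+\lambda'_i$
times in total. So for $\lambda\vdash4$ the lowest term of $s_\lambda[D_\gamma]$ is
$+\prod_ig_i^{\lambda'_i}$. Thus $s_{2,2}[D_\gamma]$, $s_{3,1}[D_\gamma]$ and $s_4[D_\gamma]$ are
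positive, of weights $150$, $152$ and $166$.

The three summands of \eqref{eq:psih} then have weights $169,152,151$ and signs $+,-,-$. Those of
\eqref{eq:psie} have weights $167,171,166$ and signs $+,+,-$. Since $E>0$, the lemma follows.
\end{proof}

For integers $k\ge0$ and $L\ge2$ put
$$(b_1,\ldots,b_{k+3})=(1,13,9,L,L^2,\ldots,L^k),$$
and let $\nu(k,L)$ be the partition with $b_a$ columns of height $k+4-a$ for each $a$. It consists of
$k$ rows longer than $L$ followed by the three rows of $\gamma$.

\begin{lemma}\label{lem:isolate}
For each $k$ and all sufficiently large $L$, some partition $\beta$ isolates $\nu(k,L)$.
\end{lemma}

\begin{proof}
Put $(A_1,\ldots,A_{k+3})=(500,200,1,L^{-1},\ldots,L^{-k})$ and $\ell=\sum_ab_a$. Divide
$1,\ldots,\ell$ into consecutive blocks of sizes $b_1,b_2,\ldots$, and let $\beta_s=A_a$ for $s$ in
block $a$. We work with this rational sequence. Multiplying it by $L^k$ gives a partition with the
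same minimizing pairs.

Let $(\eta,J)$ be an admissible pair of length $\ell$, and let $u_s\ge1$ be the height of column $j_s$.
The weight of $y_J^\beta$ is $\sum_s\beta_s(2j_s+15u_s)$. We have
\begin{equation}\label{eq:perm}
\sum_s\beta_sj_s\ \ge\ \sum_s\beta_s\,\#\{r:j_r<j_s\}
=\sum_s(s-1)\beta_s+\sum_{r<s,\ j_r>j_s}(\beta_r-\beta_s),
\end{equation}
with equality exactly when $J$ is a permutation of $0,\ldots,\ell-1$. By (A), if $r<s$ and
$u_r\le u_s$ then $j_r>j_s$. So the weight of $y_J^\beta$ is at least $2\sum_s(s-1)\beta_s+F(u)$, where
$$F(u)=15\sum_s\beta_su_s+2\sum_{r<s}(\beta_r-\beta_s)\,\chi(u_r\le u_s)~.$$

Let $u^\circ$ take the value $k+4-a$ on block $a$. Let $J^\circ$ list the columns of $\nu(k,L)$ by
decreasing height, and from right to left within each height. This pair is admissible and attains the
bound with $u=u^\circ$. We claim that $u^\circ$ is the unique minimizer of $F$ among sequences of
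positive integers.

The claim implies the lemma. Indeed, a minimizing pair $(\eta,J)$ then has $u=u^\circ$ and equality in
\eqref{eq:perm}, so the first $\ell$ columns of $\eta$ are those of $\nu(k,L)$. The last of them has
height $1$, so (A) excludes any further column. Then (A) also forces $J=J^\circ$.

To prove the claim, choose one index in each block, and replace $u$ on the whole block by its value at
that index. Pairs inside a block contribute nothing to $F$. Hence $F(u)$ is the average, over all such
choices, of the resulting values of $F$. It is therefore enough to prove the claim for sequences with
a constant value $v_a$ on each block $a$. For these,
$$F=\sum_aS_av_a+\sum_{a<a'}P_{aa'}\,\chi(v_a\le v_{a'}),\qquad S_a=15b_aA_a,\quad
P_{aa'}=2b_ab_{a'}(A_a-A_{a'})~.$$

{\bf Step 1: the long rows.} The numbers $S_a$ do not depend on $L$, and so neither does $F(u^\circ)$.
For $a<a'$ and $a'\ge4$ we have $P_{aa'}\ge b_{a'}b_aA_a\ge L$. Take $L>F(u^\circ)$. Then a minimizer
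has $v_a>v_{a'}$ for all such $a,a'$. Consequently $v_a\ge k+4-a$ for $a\ge4$, and the numbers
$x_a=v_a-k-1$ are non-negative for $a=1,2,3$.

{\bf Step 2: the three short rows.} Write $\chi_{aa'}=\chi(x_a\le x_{a'})$. It remains to show that
$$F_3=S_1x_1+S_2x_2+S_3x_3+P_{12}\chi_{12}+P_{13}\chi_{13}+P_{23}\chi_{23}$$
has its unique minimum on $\NN^3$ at $(2,1,0)$, where its value is $2S_1+S_2$. We have
$x_2\ge1-\chi_{23}$. We also have $x_1\ge2-\chi_{12}-\chi_{13}-\chi_{23}$, since $x_1\ge2$ when all
three indicators vanish, and $x_1\ge1$ when two of them do. Hence
$$F_3\ \ge\ 2S_1+S_2+(P_{12}-S_1)\chi_{12}+(P_{13}-S_1)\chi_{13}+(P_{23}-S_1-S_2)\chi_{23}~.$$
Here $S_1=7500$, $S_2=39000$, $P_{12}=7800$, $P_{13}=8982$ and $P_{23}=46566$, so the three brackets
are positive. A minimizer therefore has $x_1>x_2>x_3$, and so it equals $(2,1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
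Let $\nu=\nu(k,L)$ and $m=|\nu|-2$. Only partitions $\kappa$ with $|\kappa|\ge2$ contribute to
\eqref{eq:W}. By Proposition \ref{prop:psi},
$$W_\nu=\sum_{j=2}^{\deg f}\xi_j[D_\nu],\qquad
\xi_j=h_{j-2}[1/M-\delta]\sum_{\kappa\vdash j}(s_\kappa^\perp f)[1/M]\;\psi_{s_{\kappa'}}~.$$
The symmetric function $\xi_j$ is homogeneous of degree $2j$ and does not depend on $k$ or $L$. The
functions $h_2^\perp f$ and $e_2^\perp f$ are Schur positive and are not both zero. So by Lemma
\ref{lem:neg},
$$\xi_2[D_\gamma]=(h_2^\perp f)[1/M]\,\psi_{e_2}[D_\gamma]
+(e_2^\perp f)[1/M]\,\psi_{h_2}[D_\gamma]<0~.$$
Fix $k$ so large that, for both values of $\delta$, the term $j=2$ is the unique term of least weight
in
$$W'=\sum_j\xi_j[t^kD_\gamma]=\sum_jt^{2jk}\,\xi_j[D_\gamma]~.$$
Then $W'<0$.

By \eqref{eq:rows}, $D_\nu-t^kD_\gamma$ is a polynomial divisible by $q^L$. Expanding the $\xi_j$ in
power sums, we see that $W_\nu-W'$ is a polynomial divisible by $q^L$ over a denominator which does not
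depend on $L$. So $W_\nu<0$ for all large $L$. Fix such an $L$ for which Lemma \ref{lem:isolate} also
applies, and let $\beta$ be a partition which isolates $\nu$.

By Proposition \ref{prop:sign}, for $\alpha=N\beta$ with $N$ large, both
$\langle\Delta_f\nabla C_\alpha,h_{n-m}h_m\rangle$ and $\langle\Delta_f\nabla C_\alpha,s_{n-m,m}\rangle$
are negative. In particular they do not lie in $\NN[q,t]$.
\end{proof}

\section{Remarks}

When $f$ has degree $2$ we may take $k=0$. For example, $\Delta_{h_2}\nabla C_\alpha$ is not monomial
positive for $\alpha=N\cdot(500,200^{13},1^9)$ and $N$ large, and the failure occurs at
$\lambda=(n-36,36)$. We have not tried to find the smallest examples.

Theorem \ref{thm:main} also holds for the operators $\Delta'_f$ with eigenvalues $f[B_\nu-1]$. The only
change is that $(s_\kappa^\perp f)[1/M]$ becomes $(s_\kappa^\perp f)[1/M-1]$, which has the same sign.

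Our negative terms come from $\psi_{h_2}$ and $\psi_{e_2}$, which do not occur when $f$ has degree
one. This leaves one case of Conjecture \ref{conj:Z}.

\begin{question}
Is $\Delta_{s_1}\nabla C_\alpha$ Schur positive for every composition $\alpha$?
\end{question}

By Haiman's theorem, the negative terms cancel in the sum over all $\alpha\models n$. The functions
$E_{n,r}=\sum_{\alpha\models n,\ \ell(\alpha)=r}C_\alpha$ lie between that sum and a single $C_\alpha$.
Our argument relies on choosing the parts of $\alpha$ separately, so it does not apply to them.

\begin{question}
Is $\Delta_{s_\mu}\nabla E_{n,r}$ Schur positive for all $\mu$, $n$ and $r$?
\end{question}

\end{document}
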